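\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Risk}{\mathrm{RobRisk}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dist}{\mathrm{dist}}

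\title{Robust learning reduces to standard learning\\ under log-concave marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{robust risk} of a classifier is the probability that an adversary can make it err by moving a random input a Euclidean distance of at most $r$. Let $\opt_r$ be the smallest robust risk of any measurable classifier. We ask how much computation is needed to approach $\opt_r$, beyond what is needed to learn without an adversary.

For every log-concave marginal on $\R^d$, we give a local corrector that turns an arbitrary black-box classifier $f$ into a deterministic classifier whose robust risk, on data labeled by $f$, is at most $(1+\gamma)\opt_r+\eps$. Whatever the radius, one evaluation makes $2^{\poly(1/\gamma)}(d+\log(1/\eps))$ calls to $f$ and to a \emph{denoiser}, which samples an input given a Gaussian perturbation of it. The result extends to multimodal marginals with semi-concave log-density. It has the following consequences.
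\begin{itemize}
\item[a)] Given a denoiser, every class that is PAC learnable in polynomial time under such a marginal is learnable in polynomial time to robust risk $(1+\gamma)\opt_r+\eps$, for each fixed $\gamma>0$.
\item[b)] Given a denoiser, agnostic robust learning of a class reduces to ordinary agnostic learning of the regions on which its members are robust, with overhead $\poly(d)\,2^{\poly(1/\eps)}$.
\item[c)] Under the Gaussian distribution, random examples suffice to match, up to $\eps$, the robust risk of every classifier of boundary volume at most $\Gamma r$, in time $d^{\tilde O(\Gamma^2/\eps^2)}2^{\poly(1/\eps)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

A classifier handles a labeled example robustly if it gives the correct label throughout a ball around the input. For a distribution $\D$ on $\R^d\times\{\pm1\}$, the \emph{robust risk} of $h$ and the \emph{optimal robust risk} are
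\[
\Risk_{\D,r}(h)=\Pr_{(x,y)\sim\D}\big[\exists z:\ |z|\le r\text{ and }h(x+z)\ne y\big],
\qquad
\opt_r(\D)=\inf_h\Risk_{\D,r}(h).
\]
The infimum is over all measurable classifiers. A related quantity is the \emph{boundary volume} of $h$, the probability that $h$ is not constant on the ball of radius $r$ around $x$.

A basic question is whether robustness makes learning computationally harder. In the worst case it does. There are specially constructed tasks on which an accurate classifier is easy to learn and a robust classifier exists, but no efficient algorithm finds one, under cryptographic assumptions \cite{BLPR19,DNV19}.

For the usual distributions of learning theory there are positive results. Lange and Vasilyan \cite{LV25} agnostically learn halfspaces under subgaussian isotropic log-concave marginals, with boundary volume $O(r+\eps)$, in time $d^{\tilde O(1/\eps^2)}$. Lange, Marcussen and Vasilyan \cite{LMV26a} pass from halfspaces to all classifiers of small boundary volume under the Gaussian distribution. Their running time is $d^{\tilde O(\Gamma^2/\eps^4)}$, where $\Gamma$ plays the role of a surface area bound.

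These results leave two questions. First, they bound the robust risk by the sum of the error and the boundary volume. This loses an additive term on the scale of the boundary volume, which does not shrink with $\eps$. Can one approach the optimal robust risk itself? Second, they pay the cost of polynomial regression, even if the labels can be learned much faster. Can \emph{any} learning algorithm be made robust at small cost? We answer both questions affirmatively in the distribution-specific setting.

\subsection{Main result}

Call a distribution $\mu$ on $\R^d$ \emph{$\kappa$-semi-log-concave} if it has a density $e^{-V}$ such that $V(x)+\kappa|x|^2/2$ is convex. The case $\kappa=0$ consists of all log-concave densities, with no isotropy or subgaussianity assumption. The class also contains all densities with $\nabla V$ $\kappa$-Lipschitz, and all mixtures of Gaussians $\mathcal N(c,I_d)$ with centers in a ball of radius $\sqrt\kappa$. It is closed under products, so its members can have exponentially many modes. In this introduction we assume $\kappa r^2=O(1)$ and a constant failure probability. For log-concave marginals this allows every radius.

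Our algorithms use a \emph{denoiser} for $\mu$. Given $\xi$, it samples $x\sim\mu$ conditioned on $x+\sigma Z=\xi$, where $Z$ is a standard Gaussian vector and $\sigma$ is one fixed noise level. This is the restricted Gaussian oracle of the sampling literature \cite{LST21}. For Gaussian $\mu$ it has a closed form. For our choice of $\sigma$ the conditional distribution is always strongly log-concave, so when the density is known, implementing the denoiser is a log-concave sampling problem \cite{LV07}. An approximate denoiser is enough (Remark~\ref{rem:approx}).

\begin{theorem}[Optimal local correction, informal]\label{thm:informal}
Let $\D$ have a semi-log-concave marginal. There is an algorithm that takes unlabeled samples, a denoiser, and query access to an arbitrary classifier $f$. It outputs a deterministic classifier $h$ with the following properties:
\begin{itemize}
\item \textbf{Near-optimal robustness:} $\Risk_{\D,r}(h)\le(1+\gamma)\opt_r(\D)+3\,\err_\D(f)+\eps$, where $\err_\D(f)$ is the ordinary classification error of $f$.
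\item \textbf{Linear overhead:} evaluating $h$ takes $2^{\poly(1/\gamma)}(d+\log(1/\eps))$ calls to $f$ and to the denoiser.
\end{itemize}
\end{theorem}

The radius is the same on both sides of the inequality. The adversary is computationally unbounded and knows all the randomness used to build $h$. The classifier $f$ need not be robust at any point.

Taking $f$ to be the output of a PAC learner gives consequence (a) of the abstract, with no further labeled examples. For instance, degree-$k$ polynomial threshold functions are PAC learnable by linear programming. They are therefore learnable to robust risk $(1+\gamma)\opt_r+\eps$ with $\poly(d^k,1/\eps)\,2^{\poly(1/\gamma)}$ time and denoiser calls.

With arbitrary labels there may be no accurate $f$ to correct, so we give a second reduction. The \emph{cores} of a classifier are the two sets on which it is robustly $+1$ and robustly $-1$. For example, the cores of a halfspace are halfspaces.

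\begin{theorem}[Agnostic reduction, informal]
Let $\D$ have a semi-log-concave marginal $\mu$ with a denoiser, and let $\mathcal C$ be a class of classifiers. Suppose the cores of the members of $\mathcal C$ are agnostically learnable under $\mu$, to accuracy $\eps$, in time $\tau$. Then in time $\tau\cdot\poly(d)\,2^{\poly(1/\eps)}$ one can learn $h$ with
\[
\Risk_{\D,r}(h)\le\inf_{f\in\mathcal C}\Risk_{\D,r}(f)+O(\eps).
\]
\end{theorem}

\begin{corollary}[Gaussian marginals, informal]
If the marginal is $\mathcal N(0,I_d)$ and $\Gamma\ge1$, the same guarantee can be achieved for the class of all classifiers of boundary volume at most $\Gamma r$, from random examples alone, in time $d^{\tilde O(\Gamma^2/\eps^2)}\,2^{\poly(1/\eps)}$.
\end{corollary}

Up to logarithms, this exponent of $d$ is the best one known for \emph{non-robust} agnostic learning of sets of Gaussian surface area $\Gamma$ \cite{KOS08,PSW26}.

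The results have limits. Unlike \cite{LV25}, we need access to the marginal beyond samples. Our objective is the robust risk, and we do not separately guarantee near-optimal clean error as \cite{LV25,LMV26a} do. We treat only two labels and Euclidean perturbations. We do not know whether the exponential dependence on $1/\gamma$ is necessary.

\subsection{Technical overview and intermediate results}

The output is a randomized smoothing \cite{LAG19,CRK19} of a \emph{base classifier} $g$: it labels $x$ by the likelier value of $g(x+\sigma Z)$. We take $\sigma$ much smaller than $r$, by a factor that does not depend on $d$. We show that some base classifier makes this nearly optimal, and that a nearly best base classifier can be evaluated locally.

\subsubsection{Replacing the adversary by finitely many noisy copies}

The \emph{worst-of-$K$ loss} $L(g)$ is the probability that $g$ mislabels at least one of $K$ independent noisy copies of an example. Take $K$ somewhat larger than $e^{r^2/2\sigma^2}$. The usual smoothing certificate then shows that the smoothed classifier has robust risk at most about $L(g)$. Our structural result is a converse.

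\begin{theorem}[Smoothing is nearly optimal, informal]
For a semi-log-concave marginal and suitable $\sigma$ and $K=2^{\poly(1/\gamma)}$, we have $\inf_g L(g)\le(1+\gamma)\opt_r$.
\end{theorem}

An optimal robust classifier need not be a good base classifier, because the noise has length $\sigma\sqrt d$, which can far exceed $r$. Instead we take a $1$-Lipschitz margin function $m$ for it and use the sign of $\bar m(\xi)=\E[m(x)\mid x+\sigma Z=\xi]$. The Brascamp--Lieb inequality shows that $\bar m$ is almost $1$-Lipschitz and that $\bar m(x+\sigma Z)$ is close to $m(x)$. Gaussian isoperimetry then bounds the probability of a wrong sign, with the same constant in the exponent as the certificate.

This argument needs a margin slightly larger than $r$. We show that two separated sets can be moved slightly further apart by deleting little mass. Otherwise, duality gives a large matching between them whose edges are almost as short as possible. Transporting mass across the gap then produces many nearly disjoint copies of that mass inside the gap, and there is no room for them.

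\subsubsection{Local boosting (Algorithms~\ref{alg:vote} and~\ref{alg:find})}

We minimize $L$ by multiplicative weights. In each round, every example puts more weight on those of its $K$ copies that were mislabeled in earlier rounds. The next classifier is the Bayes classifier for the reweighted distribution.

This Bayes classifier is never learned or stored. To evaluate it at $\xi$, we denoise $\xi$ to get an example, generate $K-1$ further copies of that example, and evaluate the earlier classifiers recursively. The depth and branching of the recursion are independent of $d$. Thresholding the number of positive votes over all rounds gives a base classifier whose loss is within a factor $1+\gamma$ of the best. This step works for every distribution that has a denoiser.

\subsubsection{Fixing the randomness (Algorithm~\ref{alg:fix})}

We round the input to a grid and take a majority over stored random seeds. A ball of radius $r$ meets only exponentially many grid cells, so a number of seeds linear in $d$ handles all of them. This is the only step whose query complexity depends on $d$.

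\subsubsection{Simulating arbitrary labels (Algorithm~\ref{alg:agn})}

In the agnostic setting we maintain a simulator of the labels and apply the corrector to the simulator. We update the simulator whenever the agnostic learner, or the corrector's own output, distinguishes its labels from the true ones. After at most $1/\eps^2$ updates neither does, and the corrector's guarantee transfers to the true distribution.

\subsection{Related work}

\noindent\textbf{Adversarially robust learning.}
The closest works are \cite{LV25,LMV26a}, discussed above. The plan of attaching a local corrector with a fixed seed to a learned hypothesis is taken from \cite{LV25}. Related results give proper agnostic learners for Lipschitz functions \cite{LMV26b} and for functions of a few halfspaces under the Gaussian distribution \cite{TV26}. Montasser, Hanneke and Srebro \cite{MHS20,MHS21} give distribution-free reductions to non-robust learning, which enumerate the perturbations or call an oracle that finds adversarial examples. Ashtiani, Pathak and Urner \cite{APU23} analyze a smoothing method against a benchmark with a larger radius, at a cost exponential in the dimension.

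\medskip\noindent\textbf{Smoothing and optimal robust risk.}
Placing a denoiser in front of a black-box classifier and then smoothing is due to \cite{SSY20}; see also \cite{CTD23}. Our first round of boosting is a version of that method. Those works certify the resulting classifier but do not compare it with $\opt_r$. The worst-of-$K$ loss has been used as a training objective \cite{GRYL21}. The duality between robust risk and optimal transport appears in \cite{BCM19,PJ20}, and exact rounding by thresholds in \cite{BGM23}. Our bound on the gradient of a posterior mean follows Klartag and Putterman \cite{KP21}.

\medskip\noindent\textbf{Local algorithms and boosting.}
For adversaries with finitely many corruptions per input, local algorithms and multiplicative weights were used in \cite{MRT15,FMS15}. Our boosting step adapts the weighting scheme of Feige, Mansour and Schapire \cite{FMS15}. The new ingredients are the reduction from the Euclidean ball to a number of corruptions independent of $d$, and the recursive evaluation through a denoiser. The label simulator follows \cite{TTV09,HKRR18}, and testing it against the algorithm's own decisions is an idea of \cite{GHK23}.

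\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $\Phi$ for the standard normal distribution function, and $t_+=\max(t,0)$. We set $\sign(0)=1$. The vectors $Z,Z_1,Z_2,\dots$ are independent standard Gaussians. All classifiers are Borel. The events defining robust risk are then analytic sets, and so are measurable for the completion of any Borel probability measure.

A \emph{randomized procedure} is a Borel function of an input and a random seed. Different calls use independent seeds unless we say otherwise, and an algorithm may store and reuse a seed. Classifiers are deterministic unless called randomized. Real arithmetic and sampling of Gaussian or uniform scalars have unit cost.

\subsection{Perturbation and robustness models}

Fix $r>0$. Throughout, $\mu$ denotes the $\R^d$-marginal of $\D$.

\begin{definition}[Cores]
For a classifier $f$ and $b\in\{\pm1\}$, let
\[
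\core_b(f)=\{x: f(x+z)=b\text{ whenever }|z|\le r\}.
\]
Thus $\Risk_{\D,r}(f)=\Pr[x\notin\core_y(f)]$, and the boundary volume of $f$ is the probability that $x$ lies in neither core.
\end{definition}

\begin{definition}[Semi-log-concavity and denoisers]
For $\kappa\ge0$, the distribution $\mu$ is \emph{$\kappa$-semi-log-concave} if it has density $e^{-V}$, where $V:\R^d\to\R\cup\{\infty\}$ and $V(x)+\kappa|x|^2/2$ is convex. A \emph{denoiser} for $\mu$ at noise level $\sigma$ is a randomized procedure that, given $\xi\in\R^d$, returns a sample from
\[
\mu_\xi(dx)\ \propto\ e^{-|x-\xi|^2/2\sigma^2}\mu(dx).
\]
\end{definition}

\subsection{Parameters}

Given $r$, $\kappa$ and $\gamma\in(0,1]$, set
\begin{equation}\label{eq:par1}
\lambda=1+\kappa r^2,\qquad \alpha=\frac{\gamma}{500\lambda},\qquad \sigma=\alpha^{3/2}r,\qquad
K=\left\lfloor\frac1{\Phi(-(1+\alpha/2)r/\sigma)}\right\rfloor,
\end{equation}
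\begin{equation}\label{eq:par2}
T=\lceil\alpha^{-2}\ln K\rceil,\qquad \omega=e^{-\alpha T}/K,\qquad N=\lceil72(\alpha\omega)^{-3}\rceil+1,\qquad Q=(1+KN)^T.
\end{equation}
Then $\ln K=O(\alpha^{-3})$, $T=O(\alpha^{-5})$ and $\ln N=O(\alpha^{-4})$. Hence
\[
Q=\exp\big(O((\lambda/\gamma)^9)\big).
\]
None of these parameters depends on $d$.

\subsection{Distances and errors}

For a possibly randomized classifier $f$, let $\err_\D(f)=\Pr[f(x)\ne y]$. Let $\D_f$ be the law of $(x,f(x))$ for $x\sim\mu$. Coupling the two distributions through $x$ gives $d_{\rm TV}(\D,\D_f)\le\err_\D(f)$.

\begin{definition}[Worst-of-$K$ loss]
For a possibly randomized classifier $g$, let $p_g(x,y)=\Pr[g(x+\sigma Z)\ne y]$ and
\[
L_\D(g)=\Pr\big[\exists i\le K:\ g(x+\sigma Z_i)\ne y\big]=\E_{(x,y)\sim\D}\big[1-(1-p_g(x,y))^K\big].
\]
Let $L^*_\D$ be the infimum of $L_\D(g)$ over deterministic classifiers $g$.
\end{definition}

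\section{Results and pseudocode of the main algorithm}

\begin{theorem}[Correctness and complexity of Algorithm~\ref{alg:main}]\label{thm:main}
Let $\mu$ be $\kappa$-semi-log-concave, and let $r>0$, $\gamma\in(0,1]$ and $\eps,\delta\in(0,1/2)$. Let $f$ be a possibly randomized classifier. Given a denoiser for $\mu$, query access to $f$, and $n_0=O(\eps^{-2}\log(T/\delta))$ samples from $\mu$, \textsc{RobustCorrect} outputs a deterministic classifier $h$. With probability at least $1-\delta$, every $\D$ with marginal $\mu$ satisfies
\[
\Risk_{\D,r}(h)\le(1+\gamma)\,\opt_r(\D)+3\,d_{\rm TV}(\D,\D_f)+\eps.
\]
Building $h$ takes $O(n_0Q)$ calls to $f$ and the denoiser. Evaluating $h$ takes $O(Q\cdot(d+\log\frac1{\eps\delta}))$ such calls. The remaining work is $\poly(Q,d,1/\eps,\log(1/\delta))$.
\end{theorem}

\begin{algorithm}[ht]
\caption{$\textsc{RobustCorrect}(f,r,\kappa,\gamma,\eps,\delta)$}\label{alg:main}
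\begin{algorithmic}[1]
\State Set the parameters by \eqref{eq:par1} and \eqref{eq:par2}.
\State $g\gets\textsc{FindBase}(f,\eps/4,\delta/2)$.\hfill(Algorithm~\ref{alg:find})
\State \Return $\textsc{FixSeeds}(g,\eps/2,\delta/2)$.\hfill(Algorithm~\ref{alg:fix})
\end{algorithmic}
\end{algorithm}

The proof combines three statements, proved in Appendices~\ref{app:exist}, \ref{app:find} and~\ref{app:fix}. Only the first uses semi-log-concavity.

\begin{theorem}[A good base classifier exists]\label{thm:exist}
If the marginal of $\D$ is $\kappa$-semi-log-concave, then $L^*_\D\le e^{284\lambda\alpha}\,\opt_r(\D)$.
\end{theorem}

\begin{theorem}[Correctness of \textsc{FindBase}]\label{thm:find}
Let $\mu$ be any distribution with a denoiser. \textsc{FindBase}$(f,\eps,\delta)$ uses $n_0=O(\eps^{-2}\log(T/\delta))$ samples from $\mu$ and $O(n_0Q)$ calls to $f$ and the denoiser. It returns a randomized classifier $g$ such that, with probability at least $1-\delta$,
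\[
L_{\D_f}(g)\le(1+5\alpha)L^*_{\D_f}+\eps .
\]
One call to $g$ makes at most $Q/K$ calls to each of $f$ and the denoiser.
\end{theorem}

\begin{theorem}[Correctness of \textsc{FixSeeds}]\label{thm:fix}
Let $\D$ be any distribution and $g$ any randomized classifier. \textsc{FixSeeds}$(g,\eps,\delta)$ returns a deterministic classifier $h$ such that, with probability at least $1-\delta$,
\[
\Risk_{\D,r}(h)\le\frac{L_\D(g)}{1-\alpha}+\eps .
\]
Evaluating $h$ takes $O(d\log(1/\alpha)+\log\frac1{\eps\delta})$ calls to $g$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Apply the three theorems to $\D_f$, and use $1/(1-\alpha)\le e^{2\alpha}\le2$. With probability at least $1-\delta$,
\[
\Risk_{\D_f,r}(h)\le e^{2\alpha}\Big(e^{5\alpha+284\lambda\alpha}\opt_r(\D_f)+\frac\eps4\Big)+\frac\eps2
\le e^{291\gamma/500}\,\opt_r(\D_f)+\eps .
\]
Since $e^{291/500}<2$, convexity gives $e^{291\gamma/500}\le1+\gamma$. Replacing $\D_f$ by $\D$ changes the robust risk of each classifier, and hence $\opt_r$, by at most $d_{\rm TV}(\D,\D_f)$. This costs at most $(2+\gamma)\,d_{\rm TV}(\D,\D_f)$ in total. The query bounds follow from Theorems~\ref{thm:find} and~\ref{thm:fix}, since $\log(1/\alpha)\le K$. The bound on the remaining work is immediate from the pseudocode.
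\end{proof}

\begin{remark}[Approximate denoisers]\label{rem:approx}
Suppose the denoiser is correct only up to total variation distance $\zeta$ on each input. The experiment defining $L_{\D_f}(g)$ calls it at most $Q$ times. So the loss of each candidate in \textsc{FindBase} changes by at most $Q\zeta$. Theorem~\ref{thm:fix} holds for every $g$. Thus $\zeta\le\eps/Q$ adds only $O(\eps)$ to our guarantees.
\end{remark}

\subsection{Agnostic learning}

Let $\A$ be a class of functions $a:\R^d\to[0,1]$. An \emph{agnostic learner for $\A$ under $\mu$} takes $\eps,\delta$ and samples from any labeled distribution with marginal $\mu$. With probability at least $1-\delta$ it returns a possibly randomized classifier $\phi$ with
\[
\E[y\,\phi(x)]\ge\sup_{a\in\A}\E[y\,(2a(x)-1)]-\eps .
\]
For a class of indicator functions this is ordinary agnostic learning with excess error $\eps/2$. The next two results are proved in Appendix~\ref{app:agn}.

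\begin{theorem}[Correctness and complexity of Algorithm~\ref{alg:agn}]\label{thm:agn}
Let $\D$ have a $\kappa$-semi-log-concave marginal $\mu$ with a denoiser. Let $\mathcal L$ be an agnostic learner for $\A$ under $\mu$, and let $\eps,\delta\in(0,1/2)$. With probability at least $1-\delta$, \textsc{RobustAgnosticLearn} outputs a deterministic $h$ such that, for every classifier $f$ and all $a_{+},a_{-}\in\A$,
\begin{equation}\label{eq:agn}
\Risk_{\D,r}(h)\le1-\E_\D[a_y(x)]+\sum_{b=\pm1}\E_\mu\big[a_b(x)\Ind[x\notin\core_b(f)]\big]+9\eps .
\end{equation}
In particular, if $\A$ contains the indicators of both cores of $f$, then
\[
\Risk_{\D,r}(h)\le\Risk_{\D,r}(f)+9\eps.
\]
The algorithm runs $\mathcal L$ at most $O(\eps^{-2})$ times, with parameters $\eps$ and $\eps^2\delta/10$. It draws $O(\eps^{-4}\log\frac\lambda{\eps\delta})$ further samples. For some $Q'=\exp(O(\lambda^9/\eps^{11}))$, processing one sample takes at most $Q'$ calls to the denoiser and to hypotheses returned by $\mathcal L$. Evaluating $h$ takes at most $Q'(d+\log(1/\delta))$ such calls. The remaining work per sample or evaluation is $\poly(Q',d,\log(1/\delta))$.
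\end{theorem}

\begin{corollary}[Gaussian marginals]\label{cor:gauss}
Let $d\ge2$, $r>0$, $\Gamma\ge1$ and $\eps,\delta\in(0,1/2)$. Let $\D$ have marginal $\mathcal N(0,I_d)$. From samples of $\D$ one can compute $h$ such that, with probability at least $1-\delta$,
\[
\Risk_{\D,r}(h)\le\Risk_{\D,r}(f)+O(\eps)
\]
for every classifier $f$ of boundary volume at most $\Gamma r$. The time to learn $h$, and to evaluate it, is
\[
d^{O(\Gamma^2\log^2(1/\eps)/\eps^2)}\cdot2^{O(1/\eps^{11})}\cdot\poly(\log(1/\delta)).
\]
\end{corollary}

\appendix

\section{Further preliminaries}

\begin{fact}[Gaussian inequalities]\label{fact:gauss}
Let $x,x'\in\R^d$ and $s,t\ge0$.
\begin{itemize}
\item[(a)] If $H$ is Borel and $p=\Pr[x+\sigma Z\in H]$, then $\Pr[\dist(x+\sigma Z,H)\le t]\ge\Phi(\Phi^{-1}(p)+t/\sigma)$.
\item[(b)] If $\phi$ is $\ell$-Lipschitz, then $\Pr[|\phi(Z)-\E\phi(Z)|\ge t]\le2e^{-t^2/2\ell^2}$.
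\item[(c)] If $\phi:\R^d\to[0,1]$ and $p=\E\phi(x+\sigma Z)$, then $\E\phi(x'+\sigma Z)\le\Phi(\Phi^{-1}(p)+|x-x'|/\sigma)$.
\item[(d)] $\Phi(-s-t)\le2\Phi(-s)\Phi(-t)$ and $\Phi(-s-t)\le e^{-st}\Phi(-s)$.
\end{itemize}
\end{fact}

Parts (a) and (b) are Gaussian isoperimetry and concentration \cite{BGL14}. Part (c) is the Neyman--Pearson bound behind randomized smoothing \cite{CRK19}. The first inequality in (d) follows from concavity of $\ln\Phi$. The second follows by integrating $e^{-(u+t)^2/2}\le e^{-st}e^{-u^2/2}$ over $u\ge s$.

\begin{fact}[Brascamp--Lieb inequality; see {\cite[Chapter 4]{BGL14}}]\label{fact:BL}
Let $\nu$ have density $e^{-W}$, where $W:\R^d\to\R\cup\{\infty\}$ and $W(x)-|x|^2/(2v)$ is convex for some $v>0$. Then $\mathrm{Var}_\nu(\phi)\le v\,\E_\nu|\nabla\phi|^2$ for every Lipschitz $\phi$.
\end{fact}

\begin{fact}[Strassen's theorem; see {\cite[Theorem 1.27]{Vil03}}]\label{fact:strassen}
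Let $\mathcal R\subseteq\R^d\times\R^d$ be closed. For $C\subseteq\R^d$, write $\mathcal R[C]=\{x':(x,x')\in\mathcal R\text{ for some }x\in C\}$. Then
\[
\sup_\pi\pi(\mathcal R)=\inf_{C\text{ closed}}\big\{1-\mu(C)+\mu(\mathcal R[C])\big\},
\]
where $\pi$ ranges over probability measures with both marginals equal to $\mu$.
\end{fact}

\begin{fact}[Displacement interpolation \cite{McC97}; see {\cite[Chapters 2, 4, 5]{Vil03}}]\label{fact:mccann}
Let $\nu_0,\nu_1$ be compactly supported measures of equal finite positive mass, with densities $\rho_0,\rho_1$. There is a map $F$ pushing $\nu_0$ to $\nu_1$ that minimizes the quadratic transport cost among all couplings. For $t\in(0,1)$, the image of $\nu_0$ under $F_t(x)=(1-t)x+tF(x)$ has a density $\rho_t$, and
\[
\rho_t(F_t(x))\le\rho_0(x)^{1-t}\rho_1(F(x))^t\qquad\text{for $\nu_0$-almost every }x.
\]
\end{fact}

The last inequality combines McCann's identity $\rho_0(x)=\rho_t(F_t(x))\det DF_t(x)$, for $t\in(0,1]$, with the bound $\det((1-t)I+tH)\ge(\det H)^t$ for the positive semidefinite matrix $H=DF(x)$.

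\section{Existence of a good base classifier}\label{app:exist}

In this appendix $\mu$ is $\kappa$-semi-log-concave. An \emph{$R$-pair} is a pair $A=(A_+,A_-)$ of closed, possibly empty sets such that $|x-x'|\ge2R$ for all $x\in A_+$ and $x'\in A_-$. Define
\[
\loss(A)=\Pr_\D[x\notin A_y],\qquad \gap(A)=\mu\big(\R^d\setminus(A_+\cup A_-)\big).
\]
Clearly $\gap(A)\le\loss(A)$. The closures of the cores of any classifier $f$ form an $r$-pair. Its loss is at most $\Risk_{\D,r}(f)$, and its gap is at most the boundary volume of $f$.

The \emph{margin function} of an $R$-pair is
\[
m(x)=R-\min\{2R,\dist(x,A_+)\},
\]
where $\dist(x,\emptyset)=\infty$. It is $1$-Lipschitz, takes values in $[-R,R]$, and equals $bR$ on $A_b$. Every point of $A_+\cup A_-$ is an extremum of $m$, so $\nabla m=0$ almost everywhere on that set. Therefore
\begin{equation}\label{eq:energy}
\E_\mu|\nabla m|^2\le\gap(A).
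\end{equation}

\subsection{Widening the margin}

\begin{lemma}\label{lem:widen}
Let $A$ be an $r$-pair and let $\beta,\zeta>0$. Assume that $\beta\le1/(20\lambda)$ or that $\kappa=0$. Then there is a $(1+\beta)r$-pair $B$ with
\[
\loss(B)\le\loss(A)+220\lambda\beta\cdot\gap(A)+\zeta .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\R^d\setminus(A_+\cup A_-)$ and
\[
\mathcal R=\{(x,x')\in A_+\times A_-:\ |x-x'|\le2(1+\beta)r\}.
\]
Let $M^*$ be the supremum in Fact~\ref{fact:strassen}. Choose a closed $C$ with $1-\mu(C)+\mu(\mathcal R[C])\le M^*+\zeta$. Let $B_+=A_+\cap C$, and let $B_-$ be the closure of $A_-\setminus\mathcal R[C]$. Then $B$ is a $(1+\beta)r$-pair, and $\loss(B)\le\loss(A)+M^*+\zeta$.

It remains to bound $M^*$. Restrict any coupling of $\mu$ with itself to a compact subset of $\mathcal R$, and suppose the restriction has mass $M>0$. It suffices to prove that $M\le220\lambda\beta\,\mu(\Omega)$. The marginals $\nu_0,\nu_1$ of the restriction are supported on $A_+$ and $A_-$, and have densities at most $e^{-V}$. Let $F$ be the map of Fact~\ref{fact:mccann}.

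\emph{Half of the mass moves a nearly minimal distance.} By optimality of $F$ and Cauchy--Schwarz,
\[
\int|F(x)-x|\,d\nu_0\le2(1+\beta)rM.
\]
Also $|F(x)-x|\ge2r$ almost everywhere. By Markov's inequality applied to $|F(x)-x|-2r$, the set
\[
S=\{x\in A_+:\ F(x)\in A_-,\ |F(x)-x|\le2(1+2\beta)r\}
\]
has $\nu_0(S)\ge M/2$.

\emph{The moving mass has bounded density.} Fact~\ref{fact:mccann} and convexity of $V(x)+\kappa|x|^2/2$ give, for $\nu_0$-almost every $x$,
\begin{equation}\label{eq:dens}
\rho_t(F_t(x))\le e^{-(1-t)V(x)-tV(F(x))}\le e^{-V(F_t(x))}\,e^{\kappa t|F(x)-x|^2/2}.
\end{equation}

\emph{Case 1: $\beta\le1/(20\lambda)$.} Let $t_0=1/(5\lambda)$, so that $\beta\le t_0/4$. Take $t\in(t_0/2,t_0)$. For $x\in S$ we have $|F(x)-x|\le3r$, so the last factor of \eqref{eq:dens} is at most $e$. Thus $F_t$ maps almost all of $S$ into the set $\{\rho_t\le e\cdot e^{-V}\}$. For every Borel set $E$, it follows that
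\begin{equation}\label{eq:dom}
\nu_0\{x\in S:F_t(x)\in E\}\le e\,\mu(E).
\end{equation}
Let $\phi(x)=\dist(x,A_+)/(2r)$. For $x\in S$ we have $\phi(x)=0$ and $\phi(F(x))\ge1$. Since $\phi$ is $1/(2r)$-Lipschitz,
\[
1-(1-t)(1+2\beta)\le\phi(F_t(x))\le t(1+2\beta).
\]
Hence $F_t$ maps $S$ into $E_t=\{x:|\phi(x)-t|\le2\beta\}$, and \eqref{eq:dom} gives $M/2\le e\,\mu(E_t)$.

On $E_t$ we have $0<\phi<1$, so $E_t\subseteq\Omega$. Each point lies in $E_t$ for a set of $t$ of length at most $4\beta$. Integrating over $t\in(t_0/2,t_0)$ yields
\[
\frac{t_0}2\cdot\frac M2\le4e\beta\,\mu(\Omega).
\]
So $M\le80e\lambda\beta\,\mu(\Omega)\le220\lambda\beta\,\mu(\Omega)$.

\emph{Case 2: $\kappa=0$ and $\beta>1/20$.} Now \eqref{eq:dens} gives $\rho_t\le e^{-V}$ almost everywhere, for every $t\in(0,1)$. For $x\in S$, consider the segment from $x$ to $F(x)$. The open part between its last point in $A_+$ and its next point in $A_-$ lies in $\Omega$ and has length at least $2r$. So $F_t(x)\in\Omega$ for a set of $t$ of length at least $1/(1+2\beta)$. Integrating over $t\in(0,1)$ gives $M\le(2+4\beta)\mu(\Omega)\le44\beta\,\mu(\Omega)$.
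\end{proof}

\subsection{Denoising the margin function}

\begin{lemma}\label{lem:denoise}
For every $(1+\alpha)r$-pair $B$ there is a classifier $g$ with $L_\D(g)\le(1+64\alpha)\loss(B)$.
\end{lemma}

\begin{proof}
Let $m$ be the margin function of $B$. Define $\bar m(\xi)=\E_{\mu_\xi}[m]$ and $g=\sign(\bar m)$.

By \eqref{eq:par1}, $\kappa\sigma^2\le\lambda\alpha^3\le\alpha/8$. So Fact~\ref{fact:BL} applies to each $\mu_\xi$ with $v=\sigma^2/(1-\kappa\sigma^2)\le2\sigma^2$. For a unit vector $u$, differentiating under the integral and applying Cauchy--Schwarz gives
\[
\langle u,\nabla\bar m(\xi)\rangle=\frac{\mathrm{Cov}_{\mu_\xi}\big(m(x),\langle u,x\rangle\big)}{\sigma^2}\le\frac v{\sigma^2}\le\frac1{1-\alpha/8}.
\]
Thus $\bar m$ is $(1-\alpha/8)^{-1}$-Lipschitz.

Now let $x\sim\mu$ and $\xi=x+\sigma Z$. The law of $x$ given $\xi$ is $\mu_\xi$. By Fact~\ref{fact:BL} and \eqref{eq:energy},
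\[
\E\big[(m(x)-\bar m(\xi))^2\big]=\E\big[\mathrm{Var}_{\mu_\xi}(m)\big]\le2\sigma^2\gap(B).
\]
Define $q(x)=\Pr_Z\big[|\bar m(x+\sigma Z)-m(x)|\ge\alpha r/4\big]$. Since $\sigma^2=\alpha^3r^2$, Chebyshev's inequality gives
\begin{equation}\label{eq:q}
\E_\mu[q]\le32\alpha\cdot\gap(B).
\end{equation}

We claim that whenever $x\in B_y$,
\begin{equation}\label{eq:point}
1-(1-p_g(x,y))^K\le2q(x).
\end{equation}
We may assume that $q(x)\le1/2$ and $p_g(x,y)>0$. Let $H=\{\xi:y\,\bar m(\xi)\le0\}$ and $p=\Pr[x+\sigma Z\in H]$, so that $p_g(x,y)\le p$. Put $r'=(1+\alpha/2)r$. Every $\xi$ within distance $r'$ of $H$ satisfies
\[
y\,\bar m(\xi)\le\frac{(1+\alpha/2)r}{1-\alpha/8}\le\Big(1+\frac{3\alpha}4\Big)r=y\,m(x)-\frac{\alpha r}4 .
\]
By Fact~\ref{fact:gauss}(a), $q(x)\ge\Phi(\Phi^{-1}(p)+r'/\sigma)$. Since $\Phi^{-1}(q(x))\le0$, Fact~\ref{fact:gauss}(d) and the definition of $K$ give
\[
p\le\Phi\big(\Phi^{-1}(q(x))-r'/\sigma\big)\le2q(x)\,\Phi(-r'/\sigma)\le\frac{2q(x)}K .
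\]
This proves \eqref{eq:point}, because $1-(1-p)^K\le Kp$.

Finally, \eqref{eq:q} and \eqref{eq:point} give $L_\D(g)\le\loss(B)+64\alpha\cdot\gap(B)$, and $\gap(B)\le\loss(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take any classifier $f$ and any $\zeta>0$. Apply Lemma~\ref{lem:widen} with $\beta=\alpha$ to the closures of the cores of $f$. Then apply Lemma~\ref{lem:denoise} to the resulting pair. We obtain
\[
L^*_\D\le(1+64\alpha)\big((1+220\lambda\alpha)\Risk_{\D,r}(f)+\zeta\big).
\]
Let $\zeta\to0$ and take the infimum over $f$.
\end{proof}

\section{Pseudocode and analysis of FindBase}\label{app:find}

Algorithm~\ref{alg:vote} defines randomized classifiers $\textsc{Vote}_1,\dots,\textsc{Vote}_T$ by recursion. Every recursive call uses fresh randomness. For $1\le j\le T$, let $g_j$ be the randomized classifier that calls each of $\textsc{Vote}_1,\dots,\textsc{Vote}_T$ once on its input, and returns $+1$ exactly when at least $j$ of the answers are $+1$.

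\begin{algorithm}[ht]
\caption{$\textsc{Vote}_t(\xi)$}\label{alg:vote}
\begin{algorithmic}[1]
\State \textbf{Uses:} the classifier $f$ and the denoiser.
\For{$n=1,\dots,N$}
\State Draw $x\sim\mu_\xi$ with the denoiser, and set $y\gets f(x)$.
\State Set $\xi_1\gets\xi$, and draw $\xi_2,\dots,\xi_K$ independently from $\mathcal N(x,\sigma^2I_d)$.
\State For each $i\le K$, let $M_i$ be the number of $s\in\{1,\dots,t-1\}$ with $\textsc{Vote}_s(\xi_i)\ne y$.
\State $W_n\gets y\,e^{\alpha M_1}\big/\sum_{i=1}^Ke^{\alpha M_i}$.
\EndFor
\State \Return $\sign(W_1+\dots+W_N)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{FindBase}(f,\eps,\delta)$}\label{alg:find}
\begin{algorithmic}[1]
\State Draw $n_0=\lceil2\eps^{-2}\ln(2T/\delta)\rceil$ points from $\mu$, and label them with $f$.
\State For each point, draw $K$ noisy copies and call $\textsc{Vote}_1,\dots,\textsc{Vote}_T$ on each copy.
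\State From these answers, compute the empirical worst-of-$K$ loss of each $g_j$.
\State \Return the $g_j$ with the smallest empirical loss.
\end{algorithmic}
\end{algorithm}

\subsection{Each vote is nearly a best response}

Fix $t$ and $\xi$. The variables $W_n$ in $\textsc{Vote}_t(\xi)$ are independent copies of a variable $W$ with $\omega\le|W|\le1$. For $b\in\{\pm1\}$, define the cost of answering $b$ as
\[
c_{t,b}(\xi)=\E\big[\,|W|\cdot\Ind[\sign(W)\ne b]\,\big].
\]

\begin{claim}\label{clm:vote}
If $b$ is the output of $\textsc{Vote}_t(\xi)$, then $\E_b[c_{t,b}(\xi)]\le(1+\alpha)\min\{c_{t,+}(\xi),c_{t,-}(\xi)\}$.
\end{claim}

\begin{proof}
Write $c_\pm=c_{t,\pm}(\xi)$. We treat the case $c_+\le c_-$. The other case is symmetric, since we count ties as errors. Let $\Delta=c_--c_+=\E W\in[0,1]$. The expected cost is at most $c_++\Delta P$, where $P=\Pr[\sum_nW_n\le0]$. If $\Delta\le\alpha c_+$, we are done.

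Otherwise $\omega\le\E|W|=\Delta+2c_+\le3\Delta/\alpha$. Setting $u=1/(\alpha\omega)\ge500$, this says $\Delta\ge1/(3u)$. If $\sum_nW_n\le0$, then some $W_n$ is negative and the other $N-1$ terms sum to at most $1$. For fixed $n$ these two events are independent. The first has probability at most $c_+/\omega$. Since $N-1\ge72u^3$, we have $(N-1)\Delta/2\ge1$. By Hoeffding's inequality, the second event has probability at most $\exp(-(N-1)\Delta^2/8)\le e^{-u}$. Therefore
\[
P\le N\,\frac{c_+}\omega\,e^{-u}\le\alpha c_+\cdot(72u^3+2)\,u\,e^{-u}\le\alpha c_+.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:find}}

\begin{proof}
Write $L=L_{\D_f}$ and $L^*=L^*_{\D_f}$. Consider the following experiment. Draw $(x,y)\sim\D_f$, set $\xi_i=x+\sigma Z_i$ for $i\le K$, and make independent calls $v_{t,i}=\textsc{Vote}_t(\xi_i)$ for all $t\le T$ and $i\le K$. Define
\[
M_{t,i}=\#\{s\le t:v_{s,i}\ne y\},\qquad
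w_{t,i}=\frac{e^{\alpha M_{t-1,i}}}{\sum_{i'}e^{\alpha M_{t-1,i'}}},\qquad
\Psi_t=\E\ln\Big(\frac1K\sum_{i=1}^Ke^{\alpha M_{t,i}}\Big).
\]
The experiment is symmetric under permutations of the index $i$. Given $\xi_1=\xi$, the variable $y\,w_{t,1}$ has exactly the law of $W$ in $\textsc{Vote}_t(\xi)$. Also $v_{t,1}$ is conditionally independent of $(y,w_{t,1})$ given $\xi_1$.

\emph{Upper bound on the potential.} Let $g$ be any deterministic classifier. By these observations and Claim~\ref{clm:vote},
\begin{align*}
\E\sum_iw_{t,i}\Ind[v_{t,i}\ne y]
&=K\,\E\big[c_{t,v_{t,1}}(\xi_1)\big]
\le(1+\alpha)K\,\E\big[c_{t,g(\xi_1)}(\xi_1)\big]\\
&=(1+\alpha)\,\E\sum_iw_{t,i}\Ind[g(\xi_i)\ne y]
\le(1+\alpha)L(g).
\end{align*}
The last step uses $\sum_iw_{t,i}=1$. Taking the infimum over $g$, and using $e^\alpha-1\le\alpha(1+\alpha)$, we get
\[
\Psi_t-\Psi_{t-1}=\E\ln\Big(1+(e^\alpha-1)\sum_iw_{t,i}\Ind[v_{t,i}\ne y]\Big)\le\alpha(1+\alpha)^2L^* .
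\]
Since $\Psi_0=0$, it follows that $\Psi_T\le\alpha T(1+\alpha)^2L^*$.

\emph{Lower bound on the potential.} Let $M=\max_iM_{T,i}$. The logarithm in $\Psi_T$ is nonnegative and at least $\alpha M-\ln K$. As $\ln K\le\alpha^2T$, it is at least $\alpha T(M/T-\alpha)_+$. Hence
\begin{equation}\label{eq:M}
\E\big[(M/T-\alpha)_+\big]\le(1+\alpha)^2L^* .
\end{equation}

\emph{Rounding.} Draw $\tau$ uniformly from $[\alpha,1-\alpha]$ and let $j=\lceil\tau T\rceil$. Evaluate $g_j(\xi_i)$ using the votes $v_{1,i},\dots,v_{T,i}$. If $y=-1$, some copy is mislabeled exactly when $M/T\ge\tau$. If $y=+1$, this happens exactly when $M/T>1-\tau$. In both cases the probability over $\tau$ is at most $(M/T-\alpha)_+/(1-2\alpha)$. By \eqref{eq:M},
\[
\min_jL(g_j)\le\E_\tau\big[L(g_{\lceil\tau T\rceil})\big]\le\frac{(1+\alpha)^2}{1-2\alpha}L^*\le(1+5\alpha)L^* .
\]
By Hoeffding's inequality and a union bound, all $T$ empirical losses are accurate to $\eps/2$ with probability at least $1-\delta$. This proves the loss bound.

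\emph{Query complexity.} Let $Q_t$ be the number of calls to $f$ made by $\textsc{Vote}_t$. It makes the same number of calls to the denoiser. We have $Q_t=N(1+K\sum_{s<t}Q_s)$, so by induction $1+K\sum_{s\le t}Q_s=(1+KN)^t$. One call to $g_j$ therefore makes $\sum_{s\le T}Q_s\le Q/K$ calls of each kind, and \textsc{FindBase} makes at most $n_0(Q+1)$.
\end{proof}

\section{Pseudocode and analysis of FixSeeds}\label{app:fix}

Write $g(\xi;s)$ for the output of $g$ on input $\xi$ and seed $s$. The seed $s$ includes the seeds of all calls that $g$ makes. Let $[x]$ be the nearest point to $x$ in the grid $\frac{\alpha r}{4\sqrt d}\mathbb Z^d$, with ties rounded up in each coordinate. Then $|[x]-x|\le\alpha r/8$.

\begin{algorithm}[ht]
\caption{$\textsc{FixSeeds}(g,\eps,\delta)$}\label{alg:fix}
\begin{algorithmic}[1]
\State Let $n$ be the least odd integer with $n\ge\frac92\big(d\ln(34/\alpha)+\ln\frac1{\eps\delta}\big)$.
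\State Draw and store independent Gaussians $Z_1,\dots,Z_n$ and independent seeds $s_1,\dots,s_n$ for $g$.
\State \Return the classifier $h(x)=\sign\big(\sum_{i=1}^ng([x]+\sigma Z_i;\,s_i)\big)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $\theta=\Phi(-(1+\alpha/4)r/\sigma)$. Call $(x,y)$ \emph{good} if $p_g(x,y)\le\theta$.

\emph{Few examples are not good.} We have $(r/\sigma)^2=\alpha^{-3}$. By the definition of $K$ and Fact~\ref{fact:gauss}(d),
\[
K\theta\ge\frac{\Phi(-(1+\alpha/4)r/\sigma)}{2\,\Phi(-(1+\alpha/2)r/\sigma)}\ge\frac12e^{1/(4\alpha^2)}\ge\frac1\alpha .
\]
So an example that is not good has $1-(1-p_g(x,y))^K\ge1-e^{-1/\alpha}\ge1-\alpha$. Such examples have total probability at most $L_\D(g)/(1-\alpha)$.

\emph{Almost all good examples are handled robustly.} Fix a good $(x,y)$. If $|x'-x|\le r$, then $|[x']-x|\le(1+\alpha/8)r$. By Fact~\ref{fact:gauss}(c),
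\[
p_g([x'],y)\le\Phi\Big(-\frac{\alpha r}{8\sigma}\Big)=\Phi\Big(-\frac1{8\sqrt\alpha}\Big)<\frac16 .
\]
By Hoeffding's inequality, the majority at the grid point $[x']$ differs from $y$ with probability at most $e^{-2n/9}$.

Every grid cell that meets the ball of radius $r$ around $x$ lies inside the ball of radius $2r$. The unit ball has volume at most $(2\pi e/d)^{d/2}$. So there are at most $(8\sqrt{2\pi e}/\alpha)^d\le(34/\alpha)^d$ such cells. By a union bound and the choice of $n$, the probability over the stored randomness that $x\notin\core_y(h)$ is at most $\eps\delta$.

By Fubini's theorem and Markov's inequality, with probability at least $1-\delta$ the good examples with $x\notin\core_y(h)$ have mass at most $\eps$. Adding the two contributions proves the theorem.
\end{proof}

\section{Pseudocode and analysis of RobustAgnosticLearn}\label{app:agn}

The algorithm maintains a randomized procedure $u_j:\R^d\to[-1,1]$. For a bounded, possibly randomized function $\psi$, define
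\[
\cor_j(\psi)=\E_{(x,y)\sim\D}\big[(y-u_j(x))\,\psi(x)\big],
\]
where the calls to $u_j$ and $\psi$ use independent seeds. We write $\mathrm{clip}$ for the projection of $\R$ onto $[-1,1]$.

\begin{algorithm}[ht]
\caption{$\textsc{RobustAgnosticLearn}(\D,\mathcal L,r,\kappa,\eps,\delta)$}\label{alg:agn}
\begin{algorithmic}[1]
\State Set the parameters by \eqref{eq:par1} and \eqref{eq:par2} with $\gamma=\eps$. Let $\delta'=\eps^2\delta/10$ and $u_0\equiv0$.
\For{$j=0,1,\dots,\lfloor1/\eps^2\rfloor$}\Comment{every step uses fresh samples}
\State Let $f_j(x)$ call $u_j(x)$ and return a random sign with that mean.
\State $g\gets\textsc{FindBase}(f_j,\eps,\delta')$.
\State Let $\chi(x)$ call $g$ on $K$ noisy copies of $x$, and return their common label if all agree, and $0$ otherwise.
\State Relabel samples $(x,y)\sim\D$ by a random sign $y'$ of mean $(y-u_j(x))/2$.
\State Run $\mathcal L(\eps,\delta')$ on samples $(x,y')$ to get $\phi_+$, and on samples $(x,-y')$ to get $\phi_-$.
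\State Estimate $\cor_j(\psi)$ to within $\eps$ for all $\psi\in\{\pm1,\pm\chi,\pm\phi_+,\pm\phi_-\}$, with failure probability $\delta'$.
\If{all estimates are at most $2\eps$} \Return $\textsc{FixSeeds}(g,\eps,\delta')$.
\EndIf
\State Pick $\psi$ whose estimate exceeds $2\eps$, and define $u_{j+1}(x)=\mathrm{clip}(u_j(x)+\eps\psi(x))$.
\EndFor
\State \Return failure.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:agn}}

\begin{proof}
There are at most $2/\eps^2$ rounds. Each has four steps that may fail, each with probability at most $\delta'$. There is also one call to \textsc{FixSeeds}. So with probability at least $1-\delta$ nothing fails, and we assume this.

\emph{Termination.} An update uses a function $\psi$ with $|\psi|\le1$ and $\cor_j(\psi)>\eps$. Clipping does not increase the distance to $y$. Therefore
\[
\E(y-u_{j+1}(x))^2\le\E(y-u_j(x))^2-2\eps\,\cor_j(\psi)+\eps^2<\E(y-u_j(x))^2-\eps^2 .
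\]
This quantity starts at $1$ and is nonnegative. So the algorithm returns a classifier in some round $j$. Write $\cor=\cor_j$ and $\D'=\D_{f_j}$ for that round. Each of $1,\chi,\phi_+,\phi_-$ then has $|\cor(\cdot)|\le3\eps$.

\emph{The simulated labels pass the relevant tests.} For every $\psi$ we have $\E[y'\psi(x)]=\cor(\psi)/2$. The guarantees of the two runs of $\mathcal L$ thus give $|\cor(2a-1)|\le5\eps$ for all $a\in\A$. Together with $|\cor(1)|\le3\eps$, this yields $|\cor(a)|\le4\eps$.

The distributions $\D$ and $\D'$ have the same marginal. So for any bounded, possibly randomized $F(x,y)$,
\[
\E_\D F-\E_{\D'}F=\tfrac12\,\cor\big(F(\cdot,+1)-F(\cdot,-1)\big).
\]
Apply this first to $F(x,y)=\Ind[\chi(x)=y]$, whose mean is one minus the worst-of-$K$ loss of $g$. Then apply it to $F(x,y)=a_y(x)$. We obtain
\begin{equation}\label{eq:transfer}
|L_\D(g)-L_{\D'}(g)|\le\tfrac32\eps,\qquad\big|\E_\D[a_y(x)]-\E_{\D'}[a_y(x)]\big|\le4\eps .
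\end{equation}

\emph{The risk bound.} By Theorems~\ref{thm:exist} and~\ref{thm:find}, every classifier $f$ satisfies
\[
L_{\D'}(g)\le(1+\eps)\opt_r(\D')+\eps\le\Risk_{\D',r}(f)+2\eps .
\]
Since $0\le a_y\le1$, we have $\Ind[x\notin\core_y(f)]\le1-a_y(x)+a_y(x)\Ind[x\notin\core_y(f)]$. Hence
\[
\Risk_{\D',r}(f)\le1-\E_{\D'}[a_y(x)]+\sum_{b=\pm1}\E_\mu\big[a_b(x)\Ind[x\notin\core_b(f)]\big].
\]
By Theorem~\ref{thm:fix}, $\Risk_{\D,r}(h)\le L_\D(g)+2\alpha+\eps\le L_\D(g)+\frac32\eps$. These three bounds and \eqref{eq:transfer} give \eqref{eq:agn}.

\emph{Complexity.} Apart from the runs of $\mathcal L$, each round uses $O(\eps^{-2}\log(T/\delta'))$ samples. Let $C_j$ count the calls to the denoiser and to learned hypotheses made by one call to $u_j$. A call to $\chi$ makes at most $Q$ calls to each of $u_j$ and the denoiser. So $C_{j+1}\le C_j+Q(C_j+1)$, and thus $C_j+1\le(Q+1)^j$. The same recursion bounds the number of internal calls. Since $j\le1/\eps^2$ and $\ln Q=O(\lambda^9/\eps^9)$, the stated bounds follow.
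\end{proof}

\subsection{Proof of Corollary~\ref{cor:gauss}}

\begin{proof}
Here $\kappa=0$, and the denoiser returns $\xi/(1+\sigma^2)+\sigma Z/\sqrt{1+\sigma^2}$. Set
\[
\Delta=\eps/\Gamma,\qquad\vartheta=\Delta\big/\sqrt{8\ln(2/\eps)}.
\]
For a point $x$, let $x'=x\cos\vartheta+Z\sin\vartheta$, and define $U\psi(x)=\E[\psi(x')]$. The operator $U$ is self-adjoint on $L^2(\mu)$. It multiplies Hermite polynomials of degree $k$ by $\cos^k\vartheta\le e^{-k\vartheta^2/2}$. We apply Theorem~\ref{thm:agn} to the class $\A=\{U\Ind_S:S\text{ Borel}\}$.

\emph{An agnostic learner for $\A$.} This is the low-degree method, as in \cite{KOS08,PSW26}. Consider any labeled distribution with marginal $\mu$, and let $\eta(x)=\E[y\mid x]$. For $a=U\Ind_S$,
\[
\E[y(2a(x)-1)]=\E[U\eta\cdot(2\Ind_S-1)]\le\|U\eta\|_1 .
\]
Take $k=\lceil2\vartheta^{-2}\ln(4/\eps)\rceil=O(\Gamma^2\log^2(1/\eps)/\eps^2)$. The part of $U\eta$ of degree above $k$ has $L^2$ norm at most $\eps/4$. There are at most $(d+1)^k$ coefficients of degree at most $k$ in the orthonormal Hermite basis. Each is the mean of an observable variable of variance at most $1$. Median-of-means estimation with $d^{O(k)}\log(1/\delta)$ samples thus gives a polynomial $P$ with $\|P-U\eta\|_2\le\eps/2$. The randomized classifier $\phi(x)=\sign(P(x'))$ satisfies
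\[
\E[y\,\phi(x)]=\E[U\eta\cdot\sign(P)]\ge\|U\eta\|_1-2\|P-U\eta\|_1\ge\|U\eta\|_1-\eps .
\]
So this is an agnostic learner for $\A$, and Theorem~\ref{thm:agn} gives the stated running time.

\emph{The comparison with $f$.} Let $f$ have boundary volume at most $\Gamma r$. Apply Lemma~\ref{lem:widen} to the closures of its cores, with $\beta=\Delta/r$ and $\zeta=\eps$. This gives an $(r+\Delta)$-pair $B$ with
\[
\loss(B)\le\Risk_{\D,r}(f)+221\eps.
\]
Let $m$ be the margin function of $B$, and let $f^*=\sign(m)$. Since $m$ is $1$-Lipschitz, $b\,m(x)>r$ implies $x\in\core_b(f^*)$. Define $a_\pm\in\A$ by
\[
a_b(x)=\Pr\big[b\,m(x')\ge r+\Delta/2\big].
\]

For $x\sim\mu$, the pair $(x,x')$ has the same law as
\[
\big(Z_1\cos\tfrac\vartheta2+Z_2\sin\tfrac\vartheta2,\ \ Z_1\cos\tfrac\vartheta2-Z_2\sin\tfrac\vartheta2\big).
\]
Given $Z_1$, the difference $m(x)-m(x')$ is an odd, $\vartheta$-Lipschitz function of $Z_2$, and so has mean zero. By Fact~\ref{fact:gauss}(b),
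\[
\Pr\big[|m(x)-m(x')|\ge\Delta/2\big]\le2e^{-\Delta^2/8\vartheta^2}=\eps .
\]
We have $y\,m(x)=r+\Delta$ for $x\in B_y$, and $b\,m(x)\le r$ for $x\notin\core_b(f^*)$. Consequently,
\[
1-\E_\D[a_y(x)]\le\loss(B)+\eps,\qquad\E_\mu\big[a_b(x)\Ind[x\notin\core_b(f^*)]\big]\le\eps\quad(b=\pm1).
\]
Applying \eqref{eq:agn} to $f^*$ and $a_\pm$ gives $\Risk_{\D,r}(h)\le\Risk_{\D,r}(f)+233\eps$.
\end{proof}

\end{document}
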